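\documentclass[reqno,a4paper]{amsart}
\usepackage{fullpage,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\su}{\mathfrak{su}_2}
\newcommand{\msR}{\mathscr{R}}
\newcommand{\msE}{\mathscr{E}}

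\begin{document}

\title{Ribbon braids and the three quantizations of the rank one symmetric pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<q<1$. De Commer, Neshveyev, Tuset and Yamashita attach to an involution of $\su$ three ribbon twist-braided module C$^*$-categories over $\Rep_q(\su)$, coming from the cyclotomic KZ-equation, from a coideal subalgebra and from a twisted double, and they prove that the three are equivalent. We give a short direct proof of this theorem. One matrix coefficient of the octagon equation shows that the eigenvalues of the braid determine the module structure. The equivalences are then obtained by matching bases indexed by walks on a line. No classification of module categories or of solutions of the reflection equation is needed.
\end{abstract}

\maketitle

\section*{Introduction}

A quantization can often be built in two ways, analytically from the monodromy of a differential equation or algebraically from generators and relations. The model case is V.~Drinfeld's comparison of the \emph{Knizhnik--Zamolodchikov equations} with quantized enveloping algebras \cite{Dri,NT}, which is an equivalence of braided tensor categories. For a symmetric pair the structures to be compared are \emph{braided module categories} \cite{Enr,Bro}.

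K.~De Commer, S.~Neshveyev, L.~Tuset and M.~Yamashita \cite{DNTY} associate three of these to an involution of a compact semisimple Lie algebra. One comes from the cyclotomic KZ-equations \cite{EE,Enr}, one from G.~Letzter's coideal subalgebra and its universal $K$-matrix \cite{Let,BK,Kol}, and one from a twisted Drinfeld double, with a braid modelled on \cite{DKM}. They conjecture that the three are equivalent and prove this for $\su$. Their proof works on one connected component at a time. It invokes the classification of quantum homogeneous spaces of $SU_q(2)$ \cite{DY} to see that the component comes from some coideal, finds the braids for that coideal by solving the reflection equation, and identifies the parameter from singular values.

Later comparison theorems reach higher rank in other settings. The KZ and coideal constructions are compared over formal power series in \cite{DNTY2}. M.~Hoshino and H.~Watanabe \cite{HW} identify the coideal module categories of type AIII inside parabolic category $\mathcal O$, again through a classification theorem. In rank one there are also descriptions by Temperley--Lieb categories of type B, for Verma modules in \cite{ILZ} and for the coideal in \cite{SW}.

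\smallskip
Our aim is to derive the rank one theorem directly from the two axioms of a ribbon braid. In each of the three categories the simple objects $X_\lambda$ are indexed by $\lambda\in\R$, and $X_\lambda\odot V\cong X_{\lambda+1}\oplus X_{\lambda-1}$ for the two-dimensional representation $V$. The summand $X_{\lambda+1}$ carries two numbers: the eigenvalue $\kappa_\lambda$ of the braid, and a weight $w_\lambda>0$ defined by the duality morphism of $V$. The weights determine the module structure, and the axioms give
\[
\kappa_\lambda^2+w_\lambda=q\,(1+\kappa_\lambda^2w_\lambda).
\]
We use this identity in both directions. For the KZ-equation and the twisted double, $\kappa_\lambda$ can be read off from the definition, so no associator has to be computed. For the coideal it is $w_\lambda$ that is easy to find, so no $K$-matrix has to be computed. All components are treated together.

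The ingredients have well-known antecedents. Module categories over quantum $SL(2)$ were described through graphs by P.~Etingof and V.~Ostrik \cite{EO}, and in the C$^*$-setting through weighted graphs in \cite{DY}. That the $w_\lambda$ determine the module structure is the simplest instance of that description, and we prove it from scratch. The identity above is a formula of the kind that gives diagonal entries in seminormal representations from Jucys--Murphy eigenvalues, see \cite{LR,OR}; L.~Martirosyan and H.~Wenzl \cite{MW} use such eigenvalues to prove rigidity of path representations of braid groups. What we add is that this one formula suffices for the whole comparison.

\smallskip
The paper is arranged as follows. Section~\ref{sec:prelim} fixes the definitions, Section~\ref{sec:three} describes the three categories, and Section~\ref{sec:statement} states the theorem. The proof occupies Sections~\ref{sec:rigid} and~\ref{sec:proof}. The Appendix proves the standard fact about tensor powers of $V$ that we use.

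\subsection*{Conventions}
We fix $0<q<1$ and write $[\lambda]=(q^{-\lambda}-q^\lambda)/(q^{-1}-q)$ and $i^x=e^{\pi i x/2}$. All C$^*$-categories are semisimple, with finite dimensional morphism spaces. An object also denotes its identity morphism. Associators are unitary, and we omit them from formulas, as the coherence theorem permits.

\section{Ribbon twist-braided module \texorpdfstring{C$^*$}{C*}-categories in rank one}\label{sec:prelim}

We keep the normalizations of \cite{DNTY}. The Hopf $*$-algebra $U_q(\su)$ has generators $E,F,K^{\pm1}$ with
\begin{gather*}
KE=q^2EK,\quad KF=q^{-2}FK,\quad [E,F]=\frac{K-K^{-1}}{q-q^{-1}},\quad K^*=K,\quad E^*=FK,\\
\Delta(K)=K\otimes K,\quad \Delta(E)=E\otimes1+K\otimes E,\quad \Delta(F)=F\otimes K^{-1}+1\otimes F.
\end{gather*}
Let $\mcC=\Rep_q(\su)$ be the category of its finite dimensional $*$-representations in which $K=q^H$ is positive. The braiding $\beta$ is the action of
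\begin{equation}\label{eq:R}
\msR=\Bigl(\sum_{n\ge0}c_nE^n\otimes F^n\Bigr)q^{-H\otimes H/2},\qquad c_0=1,\quad c_1=q^{-1}-q,
\end{equation}
followed by the flip. The other constants $c_n$ will not matter.

The representation $V$ has an orthonormal basis $e_\pm$ with $Ke_\pm=q^{\pm1}e_\pm$, $Ee_-=q^{1/2}e_+$ and $Fe_+=q^{-1/2}e_-$. We regard the invariant vector
\[
r=q^{-1/2}e_+\otimes e_--q^{1/2}e_-\otimes e_+
\]
as a morphism $\un\to V\otimes V$. Evaluation on basis vectors gives
\begin{equation}\label{eq:TL}
(r^*\otimes V)(V\otimes r)=-\id_V,\qquad \beta_{V,V}^{\pm1}=q^{\mp1/2}-q^{\pm1/2}rr^*.
\end{equation}
Every simple object of $\mcC$ is contained in a tensor power of $V$. The morphisms between these powers are generated by the $V^{\otimes a}\otimes r\otimes V^{\otimes b}$ and their adjoints (Lemma~\ref{lem:FFT}).

\begin{Def}
Let $(\sigma,\sigma_2)$ be a unitary braided autoequivalence of $\mcC$, and $(\mcD,\odot)$ a right module C$^*$-category over $\mcC$. A \emph{ribbon $\sigma$-braid} is a natural isomorphism $\eta_{X,U}\colon X\odot\sigma(U)\to X\odot U$, not necessarily unitary, which satisfies the \emph{octagon} and \emph{ribbon} equations
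\begin{align}
\eta_{X\odot U,W}&=(X\odot\beta_{W,U})(\eta_{X,W}\odot U)(X\odot\beta_{U,\sigma(W)}),\label{eq:oct}\\
\eta_{X,U\otimes W}(X\odot(\sigma_2)_{U,W})&=\eta_{X\odot U,W}(\eta_{X,U}\odot\sigma(W)).\label{eq:rib}
\end{align}
Then $\mcD$ is called \emph{ribbon twist-braided}, or \emph{ribbon braided} when $\sigma=\Id$.
\end{Def}

\begin{Def}\label{def:equiv}
An \emph{equivalence} $(\mcD,\sigma,\eta)\to(\mcD',\sigma',\eta')$ consists of a unitary monoidal isomorphism $\gamma\colon\sigma'\to\sigma$, a $*$-equivalence $G\colon\mcD\to\mcD'$, and natural unitaries $G_{X,U}\colon G(X)\odot U\to G(X\odot U)$, subject to
\begin{align}
G_{X,U\otimes W}&=G_{X\odot U,W}(G_{X,U}\odot W),\label{eq:mod}\\
G_{X,U}\,\eta'_{G(X),U}&=G(\eta_{X,U})\,G_{X,\sigma(U)}\,(G(X)\odot\gamma_U).\label{eq:br}
\end{align}
\end{Def}

Given a unitary monoidal isomorphism $\gamma\colon\Id\to\sigma$, naturality shows that $\eta_{X,U}(X\odot\gamma_U)$ is a ribbon braid. The resulting ribbon braided category is equivalent to $(\mcD,\sigma,\eta)$, with $G=\Id$. We call this \emph{untwisting by $\gamma$}. When $\sigma$ is induced by $\Ad g$ for a unitary group-like element $g$, we can untwist by $g$. In particular, untwisting a ribbon braid by the central element $(-1)^H$ changes the sign of every $\eta_{X,V}$.

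\section{The three module categories}\label{sec:three}

We write out the constructions of \cite[Section~3]{DNTY} for $\su$. That they yield ribbon twist-braided module C$^*$-categories is presupposed by the statement of the theorem, and we take it as given. Their simple objects, fusion rules and braid eigenvalues will be determined in Section~\ref{sec:proof}.

\subsection{The category from the KZ-equation}
Any involution $\sigma\ne\id$ of $\su$ is a rotation through $\pi$. Thus $\sigma=\Ad i^h$ for a traceless Hermitian matrix $h$ with $h^2=1$, and the fixed subalgebra is $\mfk_\sigma=i\R h$. Let $t$ be the invariant $2$-tensor of the trace form. Its $\mfk_\sigma$-component is $t^{\mfk}=\frac12h\otimes h$, and the corresponding Casimir element is $C^{\mfk}=\frac12h^2$. Write $q=e^{\pi i\hbar}$ with $\hbar\in i\R$.

The category $\Rep_\hbar(\mfk_\sigma)$ consists of the finite dimensional unitary representations of $\mfk_\sigma$. Drinfeld's category $\Rep_\hbar(\su)$ acts on it by the ordinary tensor product. The associator is the normalized monodromy from $0$ to $1$ of
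\[
f'(z)=\hbar\Bigl(\frac{2t^{\mfk}_{01}+C^{\mfk}_1}{z}+\frac{t_{12}}{z-1}+\frac{(\id\otimes\sigma)(t)_{12}}{z+1}\Bigr)f(z),
\]
see \cite{EE,Enr}, and the ribbon $\sigma$-braid is
\begin{equation}\label{eq:KZ}
e^{-\pi i\hbar(2t^{\mfk}_{01}+C^{\mfk}_1)}=q^{-h\otimes h-(1\otimes h^2)/2}.
\end{equation}
This is regarded as a module category over $\mcC$ through the unitary braided equivalence $\Rep_\hbar(\su)\simeq\mcC$ of \cite{Dri,NT}, which sends $\C^2$ to $V$.

\subsection{The category from the coideal}
The involution $\theta$ in Satake form gives the polynomial algebra $\C[B]\subset U_q(\su)$, where
\[
B=F-q^{-2}EK^{-1},\qquad B^*=-B,\qquad \Delta(B)=B\otimes K^{-1}+1\otimes B.
\]
Its finite dimensional $*$-representations form $\Rep_q^\theta(\mfk_\theta)$, on which $\mcC$ acts through $\Delta$. The universal $K$-matrix \cite{BK,Kol} makes this category ribbon braided. Besides the axioms we use only that, for each $U$, the braid $\eta_{X,U}$ is the action of an element of $\C[B]\otimes\End(U)$ independent of $X$.

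\subsection{The category from the twisted double}
The involution $\nu$ in Vogan form quantizes to $\nu_q=\Ad i^{-H}$, which fixes $K$ and changes the signs of $E$ and $F$. Let $A$ be the $*$-algebra generated by $F$ and an invertible selfadjoint $K$ with
\begin{equation}\label{eq:A}
KF=q^{-2}FK,\qquad F^*F-q^2FF^*=\frac{1+K^{-2}}{q-q^{-1}}.
\end{equation}
The formulas for $\Delta(K)$ and $\Delta(F)$ define a $*$-coaction $A\to A\otimes U_q(\su)$. The objects of $\Rep_q^\nu(\mfk_\nu)$ are the finitely generated $*$-representations of $A$ on pre-Hilbert spaces in which $F$ is locally finite and $K=q^H$ is diagonalizable with positive eigenvalues. Putting $E=KF^*\in A$, we can let the series \eqref{eq:R} for $\msR$ and for $\msR_{21}$ act on $M\odot U=M\otimes U$. The ribbon $\nu_q$-braid is
\begin{equation}\label{eq:E}
\msE=\msR_{21}\,(\id\otimes\nu_q)(\msR)\,(1\otimes v^{-1}),
\end{equation}
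where $v$ is the ribbon element, which acts on $V$ by $q^{3/2}$.

\section{Statement of the main theorem}\label{sec:statement}

The following is the case $\su$ of \cite[Conjecture~4.1]{DNTY}, first established in \cite[Section~5]{DNTY}.

\begin{Theorem}\label{thm:main}
For every $0<q<1$ and every involution $\sigma\ne\id$ of $\su$, the categories
\[
\Rep_\hbar(\mfk_\sigma),\qquad \Rep_q^\theta(\mfk_\theta),\qquad \Rep_q^\nu(\mfk_\nu)
\]
are equivalent as ribbon twist-braided module C$^*$-categories over $\Rep_q(\su)$.
\end{Theorem}

\section{Recovering a module category from its braid}\label{sec:rigid}

\begin{Def}
Let $\Lambda$ be $\R$ or $\Z$. A ribbon braided module C$^*$-category $\mcD$ over $\mcC$ is \emph{of type $\Lambda$} if it is given with a complete family $(X_\lambda)_{\lambda\in\Lambda}$ of pairwise non-isomorphic simple objects such that
\[
X_\lambda\odot V\cong X_{\lambda+1}\oplus X_{\lambda-1}.
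\]
\end{Def}

For such a category consider the Hilbert spaces $P_{\lambda\mu}(U)=\Mor(X_\mu,X_\lambda\odot U)$, with inner product $x^*y$. Each $P_{\lambda\mu}$ is a $*$-functor on $\mcC$. The \emph{concatenation} $x\cdot y=(x\odot W)y$ is associative, and by semisimplicity it defines natural unitaries
\begin{equation}\label{eq:concat}
\bigoplus_\mu P_{\lambda\mu}(U)\otimes P_{\mu\rho}(W)\to P_{\lambda\rho}(U\otimes W).
\end{equation}

Choose isometries $u_\lambda\colon X_{\lambda+1}\to X_\lambda\odot V$, and put
\[
\hat u_\lambda=(u_\lambda^*\odot V)(X_\lambda\odot r)\colon X_\lambda\to X_{\lambda+1}\odot V.
\]
Define scalars $\kappa_\lambda\neq0$ and $w_\lambda\ge0$, which do not depend on this choice, by
\[
\eta_{X_\lambda,V}\,u_\lambda=\kappa_\lambda u_\lambda,\qquad \hat u_\lambda^*\hat u_\lambda=w_\lambda.
\]

\begin{Lem}\label{lem:cup}
We have $w_\lambda>0$, and the isometries $d_\lambda=w_\lambda^{-1/2}\hat u_\lambda$ satisfy
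\begin{equation}\label{eq:cup}
X_\lambda\odot r=w_\lambda^{1/2}\,u_\lambda\cdot d_\lambda-w_{\lambda-1}^{-1/2}\,d_{\lambda-1}\cdot u_{\lambda-1}.
\end{equation}
\end{Lem}

\begin{proof}
By the first identity in \eqref{eq:TL},
\[
(\hat u_\lambda^*\odot V)(X_{\lambda+1}\odot r)=\bigl(X_\lambda\odot(r^*\otimes V)(V\otimes r)\bigr)u_\lambda=-u_\lambda.
\]
In particular $\hat u_\lambda\ne0$. The fusion rule now gives $u_\lambda u_\lambda^*+d_{\lambda-1}d_{\lambda-1}^*=1$ on $X_\lambda\odot V$. Tensor this with $V$, apply it to $X_\lambda\odot r$, and use the displayed identity at $\lambda-1$ for the second term.
\end{proof}

\begin{Lem}\label{lem:key}
We have $\eta_{X_{\lambda+1},V}\,d_\lambda=\kappa_\lambda^{-1}d_\lambda$, and
\begin{equation}\label{eq:key}
\kappa_\lambda^2=\frac{q-w_\lambda}{1-qw_\lambda},\qquad w_\lambda=\frac{q-\kappa_\lambda^2}{1-q\kappa_\lambda^2}.
\end{equation}
\end{Lem}

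\begin{proof}
Write $X=X_\lambda$, $\kappa=\kappa_\lambda$, $w=w_\lambda$, and abbreviate $X\odot r$ and $X\odot\beta_{V,V}$ to $r$ and $\beta$. Consider the endomorphisms $J_1=\eta_{X,V}\odot V$ and $J_2=\eta_{X\odot V,V}$ of $X\odot V\odot V$. The ribbon equation gives $\eta_{X,\un}=1$ and $\eta_{X,V\otimes V}=J_2J_1$. Hence naturality of $\eta$ and the octagon equation give, respectively,
\begin{equation}\label{eq:J}
r^*J_2J_1=r^*,\qquad \beta^{-1}J_2=J_1\beta.
\end{equation}
The braid $\eta_{X_\mu,V}$ is scalar on each of the two orthogonal simple summands of $X_\mu\odot V$. Let $\kappa'$ be the scalar with $\eta_{X_{\lambda+1},V}d_\lambda=\kappa'd_\lambda$. The isometry $p=u_\lambda\cdot d_\lambda$ then satisfies
\[
J_1p=\kappa p,\qquad p^*J_1=\kappa p^*,\qquad J_2p=\kappa'p,\qquad r^*p=w^{1/2},
\]
where the third equality uses naturality of $\eta$ with respect to $u_\lambda$, and the fourth uses \eqref{eq:cup}.

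Applying the first equation of \eqref{eq:J} to $p$ gives $\kappa\kappa'=1$. Placing the second between $p^*$ and $p$, and using \eqref{eq:TL}, gives
\[
\kappa^{-1}(q^{1/2}-q^{-1/2}w)=\kappa\,(q^{-1/2}-q^{1/2}w),
\]
that is, $\kappa^2+w=q(1+\kappa^2w)$. As $q^2\ne1$, this excludes both $qw=1$ and $q\kappa^2=1$, so we can solve for either variable.
\end{proof}

\begin{Prop}\label{prop:rigid}
Let $\mcD$ and $\mcD'$ be of type $\Lambda$, with $\kappa_\lambda=\kappa'_\lambda$ for all $\lambda$. Then there is an equivalence of ribbon braided module C$^*$-categories $\mcD\to\mcD'$, with $\gamma=\id$, which sends $X_\lambda$ to $X'_\lambda$.
\end{Prop}

\begin{proof}
Primes refer to $\mcD'$. By Lemma~\ref{lem:key} we have $w_\lambda=w'_\lambda$.

By \eqref{eq:concat}, the $n$-fold concatenations of $u$'s and $d$'s form an orthonormal basis of $P_{\lambda\mu}(V^{\otimes n})$, indexed by the walks from $\lambda$ to $\mu$ with $n$ steps $\pm1$. Matching the bases gives unitaries
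\[
T\colon P_{\lambda\mu}(V^{\otimes n})\to P'_{\lambda\mu}(V^{\otimes n}),\qquad T(x\cdot y)=Tx\cdot Ty,
\]
and \eqref{eq:cup} shows that $T(X_\mu\odot r)=X'_\mu\odot r$. For $x\in P_{\lambda\mu}(V^{\otimes a})$ and $y\in P_{\mu\rho}(V^{\otimes b})$, the morphism $V^{\otimes a}\otimes r\otimes V^{\otimes b}$ sends $x\cdot y$ to $x\cdot(X_\mu\odot r)\cdot y$. So $T$ intertwines these morphisms and, being unitary, their adjoints. By Lemma~\ref{lem:FFT} it is natural on the tensor powers of $V$. Every object of $\mcC$ is a direct sum of summands of such powers, so $T$ extends uniquely to natural unitaries $P_{\lambda\mu}(U)\to P'_{\lambda\mu}(U)$. These still respect concatenation, because \eqref{eq:concat} is natural.

It remains to express this in the terms of Definition~\ref{def:equiv}. Take a $*$-equivalence $G$ of the underlying semisimple categories with $G(X_\lambda)=X'_\lambda$. There is a unique unitary $G_{X_\lambda,U}$ such that
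\[
G_{X_\lambda,U}\,Tx=G(x)\qquad\text{for all }\mu\text{ and }x\in P_{\lambda\mu}(U).
\]
It is natural in $U$, and extends from the $X_\lambda$ to a family $G_{X,U}$ natural in both variables. For $X=X_\lambda$, $x\in P_{\lambda\mu}(U)$ and $y\in P_{\mu\rho}(W)$ we get
\begin{align*}
G_{X\odot U,W}(G_{X,U}\odot W)(Tx\cdot Ty)&=G_{X\odot U,W}(G(x)\odot W)\,Ty=G(x\odot W)\,G_{X_\mu,W}\,Ty\\
&=G(x\cdot y)=G_{X,U\otimes W}(Tx\cdot Ty),
\end{align*}
which proves \eqref{eq:mod}.

By Lemma~\ref{lem:key}, the braid $\eta$ has the same eigenvalues on $u_\lambda,d_\lambda$ as $\eta'$ has on $u'_\lambda,d'_\lambda$. Thus \eqref{eq:br} holds for $U=V$ and $X=X_\lambda$, hence for $U=V$ and all $X$. The class of $U$ for which \eqref{eq:br} holds for all $X$ is closed under tensor products by \eqref{eq:rib} and \eqref{eq:mod}, and under sums and summands by naturality. It is therefore all of $\mcC$.
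\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

By Proposition~\ref{prop:rigid}, it is enough to show that each of the three categories, after untwisting, is of type $\R$ with
\begin{equation}\label{eq:goal}
\kappa_\lambda=iq^{-\lambda-1/2}\qquad(\lambda\in\R).
\end{equation}

\subsection{The KZ-equation}
Let $X_\lambda$ be the character $h\mapsto\lambda$. These are the simple objects, and they have the required fusion rule because $h$ has eigenvalues $\pm1$ on $\C^2$. Untwist by $i^h$. On the summand $X_{\lambda+1}$ of $X_\lambda\otimes\C^2$ we have $h\otimes1=\lambda$ and $1\otimes h=1$. So \eqref{eq:KZ} acts by $q^{-\lambda-1/2}$ and $1\otimes i^h$ acts by $i$. This is \eqref{eq:goal}, since transport to $\mcC$ changes neither fusion rules nor eigenvalues.

\subsection{The coideal}\label{sec:coideal}
The simple objects are the characters $X_\lambda\colon B\mapsto iq^{-1/2}[\lambda]$, as $\lambda\mapsto[\lambda]$ is a bijection of $\R$. On $X_\lambda\odot V$ the element $B$ acts by
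\[
q^{-1/2}\begin{pmatrix}iq^{-1}[\lambda]&-1\\1&iq[\lambda]\end{pmatrix}.
\]
Since $[\lambda\pm1]=q^{-1}[\lambda]\pm q^{\pm\lambda}=q[\lambda]\pm q^{\mp\lambda}$, the vectors $ie_+\pm q^{\pm\lambda}e_-$ are eigenvectors with eigenvalues $iq^{-1/2}[\lambda\pm1]$ (compare \cite{Koo,SW}). So the category is of type $\R$, and we can take
\[
u_\lambda=\frac{ie_++q^\lambda e_-}{(1+q^{2\lambda})^{1/2}},\qquad\text{whence}\qquad
w_\lambda=\|(u_\lambda^*\otimes V)r\|^2=\frac{q^{-1}+q^{2\lambda+1}}{1+q^{2\lambda}}.
\]
Now \eqref{eq:key} gives $\kappa_\lambda^2=-q^{-2\lambda-1}$, so $\kappa_\lambda=\pm iq^{-\lambda-1/2}$. The entries of $\eta_{X_\lambda,V}$ are polynomials in $[\lambda]$, so $\kappa_\lambda=u_\lambda^*\eta_{X_\lambda,V}u_\lambda$ is continuous and the sign does not depend on $\lambda$. Untwisting by $(-1)^H$ if necessary, we obtain \eqref{eq:goal}.

\subsection{The twisted double}
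Let $X_\lambda$ have basis $(\xi_n)_{n\ge0}$, and put
\[
K\xi_n=q^{1-\lambda+2n}\xi_n,\qquad F^*\xi_n=\xi_{n+1},\qquad F\xi_n=a_n\xi_{n-1},\qquad a_0=0.
\]
The relations \eqref{eq:A} amount to the recursion
\[
q^2a_{n+1}=a_n+\frac{1+q^{2\lambda-2-4n}}{q^{-1}-q},
\]
whose solution has $a_n>0$ for $n\ge1$. Hence $X_\lambda$ is a simple $A$-module. It is a $*$-representation if the $\xi_n$ are orthogonal with $\|\xi_n\|^2=a_1\cdots a_n$. In any $*$-representation, a unit vector $\xi$ with $F\xi=0$ and $K\xi=q^{1-\lambda}\xi$ generates a copy of $X_\lambda$, by the same recursion.

Let $M$ be any object. The operator $F$ is locally finite and shifts the eigenvalues of $K$, so it is locally nilpotent. Thus every nonzero submodule of $M$ contains some $X_\lambda$. As $M$ is finitely generated and $A$ is spanned by the monomials $(F^*)^aK^bF^c$, it also follows that the eigenspaces of $K$ are finite dimensional. So submodules have orthogonal complements, and $M$ is a finite direct sum of modules $X_\lambda$.

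On $X_\lambda\odot V$ the eigenvalues of $K$ are $q^{-\lambda},q^{2-\lambda},q^{4-\lambda},\dots$, with multiplicities $1,2,2,\dots$. This forces $X_\lambda\odot V\cong X_{\lambda+1}\oplus X_{\lambda-1}$, with $\xi_0\otimes e_-$ in the first summand. Since $F$ kills both $\xi_0$ and $e_-$, each of the two $R$-matrices in \eqref{eq:E} acts on this vector by $q^{-H\otimes H/2}=q^{(1-\lambda)/2}$. So $\msE$ acts on it by $q^{1-\lambda}q^{-3/2}=q^{-\lambda-1/2}$. Untwisting by $i^{-H}$ contributes the factor $i$, and gives \eqref{eq:goal}.

This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Arbitrary categories of type \texorpdfstring{$\Z$}{Z}}
The original proof passes through a uniqueness theorem for categories of type $\Z$ whose braid $\eta_{X_0,V}$ is not scalar. We did not need it, but it follows from one more matrix coefficient of \eqref{eq:J}, and the assumption on the braid can be dropped.

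\begin{Cor}
Let $\mcD$ be of type $\Z$. There is $\lambda\in\R$ such that $\eta_{X_0,V}$ has singular values $q^{\pm\lambda-1/2}$ and $\mcD$ is equivalent to a ribbon braided module subcategory of $\Rep^\theta_q(\mfk_\theta)$, with $X_n$ corresponding to the character $B\mapsto iq^{-1/2}[\lambda+n]$.
\end{Cor}

\begin{proof}
Use the notation of the proof of Lemma~\ref{lem:key} at $X_n$, and let $p'=d_{n-1}\cdot u_{n-1}$. Then $p^*p'=0$, $J_2p'=\kappa_{n-1}p'$, and $p^*rr^*p'\ne0$ by \eqref{eq:cup}. Placing $\beta^{-1}J_2=J_1\beta$ between $p^*$ and $p'$ gives $\kappa_n=q^{-1}\kappa_{n-1}$. By \eqref{eq:key} and $w_n>0$, the nonzero numbers $\kappa_n^2=q^{-2n}\kappa_0^2$ are real and avoid $[q,q^{-1})$. They must therefore be negative. Hence $\kappa_n=\pm iq^{-\lambda-n-1/2}$ for some $\lambda\in\R$ and a fixed sign. The singular values of $\eta_{X_0,V}$ are $|\kappa_0|$ and $|\kappa_{-1}|^{-1}$, as claimed. After untwisting by $(-1)^H$ if necessary, Section~\ref{sec:coideal} and Proposition~\ref{prop:rigid} give the equivalence.
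\end{proof}

\appendix

\section{Morphisms between tensor powers}

For completeness we recall the usual proof that $\mcC$ is generated by Temperley--Lieb diagrams.

\begin{Lem}\label{lem:FFT}
Every morphism $V^{\otimes m}\to V^{\otimes n}$ is a linear combination of composites of morphisms $V^{\otimes a}\otimes r\otimes V^{\otimes b}$ and their adjoints.
\end{Lem}

\begin{proof}
By the first identity in \eqref{eq:TL} and its adjoint, Frobenius reciprocity for $V$ is implemented by $r$ and $r^*$. So we may assume $m=0$. By the Clebsch--Gordan rule, $\dim\Mor(\un,V^{\otimes n})$ is the number of words $\epsilon\in\{+,-\}^n$ with nonnegative partial sums and total sum zero. Read such a word as a system of brackets and place a copy of $r$ on each matching pair. This gives a composite $r_\epsilon$ of the required kind. In its expansion $e_{\epsilon_1}\otimes\dots\otimes e_{\epsilon_n}$ has nonzero coefficient. Any other word that occurs is obtained by exchanging the signs in some matching pairs, so it first differs from $\epsilon$ at a place where $\epsilon$ has $+$. The $r_\epsilon$ thus have distinct lexicographically leading terms, and form a basis.
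\end{proof}

\end{document}
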